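\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sD}{{\sf D}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sd}{{\sf d}}
\newcommand{\sm}{{\sf m}}
\newcommand{\sr}{{\sf r}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title[Critical Cases for the Verigin Problem]{The Rayleigh-Taylor Instability for the Verigin Problem: Critical Cases and Curved Interfaces}
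\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compressible two-phase Darcy flows with surface tension and gravity are studied in a capillary, with and without phase transition. It is shown that the available energy governs the stability of every equilibrium whose interface is a graph, with no condition on the spectrum of the linearization. For analytic free energies, stability at fixed mass is equivalent to local minimality. Explicit criteria are obtained for flat equilibria in the critical cases. At the critical surface tension both stability and instability occur, even for ideal gases, and when the stability criterion holds the sharp decay rate is $t^{-1/2}$, provided the vertical mode is non-degenerate.
\end{abstract}

\maketitle

\section{Introduction}

The Verigin problem describes two compressible fluids which fill a porous medium and are separated by a sharp interface. Its incompressible counterpart is the Muskat problem.

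In the absence of gravity, Pr\"uss and Simonett \cite{PS18} showed that a non-degenerate equilibrium is dynamically stable precisely when it is thermodynamically stable. Pr\"uss, Simonett and Wilke \cite{PSW} added gravity and found the critical surface tension for the Rayleigh-Taylor instability of a flat interface in a capillary. To our knowledge, theirs is still the strongest stability result for this problem. Such thresholds are also known for viscous compressible fluids, see \cite{JTW,JJJ}. For incompressible fluids, curved equilibria bifurcate at the threshold, and those found in \cite{EMM} for the Muskat problem and in \cite{Wi} for the Navier-Stokes equations are unstable. Curved equilibria with boundary contact have been studied for the planar Mullins-Sekerka flow in \cite{GR}.

This paper treats the equilibria of the Verigin problem to which \cite{PSW} does not apply. The setting is the same. Let $G\subset\RR^{d-1}$, $d\ge2$, be a bounded domain of class $C^4$ and $\Omega=G\times(-\underline h,\overline h)$. The graph $\Gamma$ of a function $h$ separates the lower phase $\Omega_1$ from the upper phase $\Omega_2$, and $\jp{w}=w_2-w_1$ is the jump across $\Gamma$. Each phase has a permeability $k>0$ and a free energy $\psi\in C^3(0,\infty)$ with $\psi'>0$ and $\varphi'>0$, where $\varphi(\varrho)=(\varrho\psi(\varrho))'$. Density $\varrho$, velocity $u$ and pressure ${\sf p}=\varrho^2\psi'(\varrho)$ obey
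\begin{equation}\label{model}
\begin{aligned}
\partial_t\varrho+{\rm div}(\varrho u)=0,\quad u&=-k(\nabla{\sf p}+\gamma\varrho\,{\sf e}_d)&&\text{in }\Omega\setminus\Gamma,\\
\jp{{\sf p}}=\sigma H(h),\quad \jp{j_\Gamma}&=0&&\text{on }\Gamma,\\
u\cdot\nu=0\ \text{ on }\partial\Omega,\quad \partial_\nu h&=0&&\text{on }\partial G.
\end{aligned}
\end{equation}
Here $\gamma,\sigma>0$ are the constants of gravity and surface tension, and
$$H(h)={\rm div}_x(\beta\nabla_xh),\quad \beta=(1+|\nabla_xh|^2)^{-1/2},\quad {\sf n}_h=(-\nabla_xh,1).$$
The phase flux is $j_\Gamma=\beta\varrho(u\cdot{\sf n}_h-\partial_th)$. The system is closed in one of two ways.

\smallskip\noindent
{\bf (i) No phase transition.} $j_\Gamma=0$.

\smallskip\noindent
{\bf (ii) With phase transition.} $\jp{\varphi(\varrho)}=0$, where $\jp{\varrho}\neq0$ on $\overline\Gamma$ is assumed.

\smallskip
Let $0=\mu_0<\mu_1<\dots$ be the distinct eigenvalues of the negative Neumann-Laplacian $-\Delta_N$ on $G$. For a flat equilibrium with density $\varrho_*$ put $\mu_*=\gamma\jp{\varrho_*}/\sigma$. Theorem 4.2 of \cite{PSW} assumes
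\begin{equation}\label{old}
\mu_*\notin\{\mu_0,\mu_1,\dots\},\quad\text{and in case {\bf(ii)} also}\quad\varrho_*(\overline h)\ne\varrho_*(-\underline h).
\end{equation}
It states that the equilibrium is then stable if and only if $\mu_*<\mu_1$ and, in case {\bf(ii)}, $\jp{\varrho_*}(\varrho_*(\overline h)-\varrho_*(-\underline h))>0$. Moreover, solutions which stay nearby converge exponentially.

We remove both \eqref{old} and the flatness of the interface. Theorem \ref{general} concerns an arbitrary equilibrium. It is stable if it is a strict local minimizer of the available energy with prescribed mass, and unstable if the energy can be lowered at an order not exceeding four. For analytic $\psi$, it is stable at fixed mass {\em if and only if} it is a local minimizer, and every solution staying nearby converges.

Theorem \ref{flat} applies this to flat equilibria. They are unstable for all $\mu_*>\mu_1$. At the threshold $\mu_*=\mu_1$, stability is governed by the explicit cubic and quartic forms \eqref{q3}, \eqref{q4}. In case {\bf(ii)} with $\varrho_*(\overline h)=\varrho_*(-\underline h)$ it is governed by the monotonicity of the mass along the curve of flat equilibria. For analytic $\psi$ in case {\bf(ii)} we obtain a necessary and sufficient condition for stability under all perturbations. For instance, two ideal gases with phase transition in a short planar capillary are stable at the threshold if the capillary is wider than an explicit length, and unstable if it is narrower. In the first case, stable curved equilibria exist for $\sigma$ slightly below its critical value.

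The results do not decide everything. For non-analytic $\psi$ some further degenerate cases remain. For non-strict minimizers, perturbations of the mass are covered only for flat equilibria in case {\bf(ii)}.

The proofs replace the principle of linearized stability by energy arguments. For analytic gradient systems, the equivalence of stability and minimality is due to Absil and Kurdyka \cite{AK} in finite dimensions; see Hauer and Maz\'on \cite{HM} for metric spaces. We use the reduction and convergence method of \L ojasiewicz \cite{Lo} and Simon \cite{Si}, see also \cite{Chi}, and instability functionals in the sense of Chetaev \cite{Che}. The link between the leading term of a reduced energy and algebraic convergence goes back to Adams and Simon \cite{AS}. To make these tools applicable, Section 2 reduces the energy to finitely many variables. Section 3 proves maximal regularity at curved equilibria, together with an estimate which converts control of the density in a weak norm into control in the state manifold.

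\subsection{Notations}
Throughout, $p>d+2$. The spaces $W^s_p$ and $H^s_p$ are those of Sobolev-Slobodeckii and of Bessel potentials, and a left subscript $0$ means that all existing traces at $t=0$ vanish. We put
$$X=\{g\in H^2_p(G):\partial_\nu g=0\}$$
and write $|\cdot|_q$ for $L_q$-norms. The phase index is usually suppressed, and a pair $b=(b_1,b_2)$ is identified with the function equal to $b_j$ in $\Omega_j$. The symbol $\simeq$ denotes two-sided bounds with positive constants.

\section{Available Energy and its Local Minima}

\noindent{\bf (a) Energy Dissipation.}
Let $P$ be the Legendre transform of $\varrho\psi(\varrho)$, defined on the range of $\varphi$. Then $P\in C^3$, $P'=\varphi^{-1}$, $P''>0$, and $P$ is analytic if $\psi$ is. In terms of the potential $w=\varphi(\varrho)+\gamma y$ we have
$${\sf p}=P(w-\gamma y),\qquad\varrho=P'(w-\gamma y),\qquad u=-k\varrho\nabla w.$$
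To treat both cases at once, let $\bA=\RR^2$ in case {\bf(i)} and $\bA=\{b\in\RR^2:b_1=b_2\}$ in case {\bf(ii)}. For a pair $\zeta$, let $\zeta^\sharp\in\bA^*$ be the functional $b\mapsto\jp{b\zeta}$. In both cases $\varrho^\sharp\neq0$ on $\overline\Gamma$, and the problem reads
\begin{equation}\label{P}
\begin{aligned}
\partial_t\varrho-{\rm div}(k\varrho^2\nabla w)&=0&&\text{in }\Omega\setminus\Gamma,\\
\jp{P(w-\gamma h)}-\sigma H(h)&=0&&\text{on }\Gamma,\\
(\varrho\,\partial_th+k\varrho^2{\sf n}_h\cdot\nabla w)^\sharp&=0&&\text{on }\Gamma,
\end{aligned}
\end{equation}
with the side conditions $(w_1,w_2)\in\bA$ on $\Gamma$, $\partial_\nu w=0$ on $\partial\Omega$, and $\partial_\nu h=0$ on $\partial G$. Available energy, dissipation and mass $\sM\in\bA^*$ are given by
$$\sE=\int_\Omega\big(w\varrho-P(w-\gamma y)\big)+\sigma|\Gamma|,\qquad\sD=\int_\Omega k\varrho^2|\nabla w|^2,\qquad\langle\sM,b\rangle=\int_\Omega b\varrho.$$
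Thus $\sM$ consists of the two phase masses in case {\bf(i)} and is the total mass in case {\bf(ii)}.

We test the first equation of \eqref{P} with $w$, and with $\phi\in\cV:=C^2(\overline\Omega;\bA)$, using $\phi_j$ in $\Omega_j$. The transport formula $\frac d{dt}\int_\Omega F=\int_\Omega\partial_tF-\int_G\jp{F}\partial_th$ and the interface conditions give
\begin{equation}\label{diss}
\frac d{dt}\sE=-\sD,\qquad\frac d{dt}\int_\Omega\varrho\phi=-\int_\Omega k\varrho^2\nabla w\cdot\nabla\phi.
\end{equation}
In particular, $\sM$ is conserved. The solutions of Section 3 are regular enough for this computation.

\medskip
\noindent{\bf (b) Equilibria and the Reduced Energy.}
A {\em configuration} is a pair $z=(w,h)$ with $h\in C^1(\overline G;(-\underline h,\overline h))$ and $w_j\in C(\overline\Omega_j)$, such that $w_j-\gamma y$ takes values in the domain of $P_j$. It is {\em regular} if $w_j\in C^1(\overline\Omega_j)$, $h\in X$, $(w_1,w_2)\in\bA$ on $\Gamma$, and the second equation of \eqref{P} holds. An {\em equilibrium} is a regular configuration $z_*=(a_*,h_*)$ with constant $a_*\in\bA$, $h_*\in C^3(\overline G)$, and $\varrho_*^\sharp\ne0$ on $\overline\Gamma_*$.

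We fix an equilibrium, with mass $M_*$ and energy $\sE_*$. In this section, ``near'' refers to $|w-a_*|_\infty+|h-h_*|_{C^1}$. We call $z_*$ a {\em (strict) local minimizer} if it (strictly) minimizes $\sE$ among the nearby configurations of mass $M_*$.

Elliptic regularity \cite{ADN} gives $h_*\in H^4_p(G)$. For the elliptic operator
$$\cA g=-\sigma H'(h_*)g-\gamma\jp{\varrho_*}g$$
it yields, with interpolation,
\begin{equation}\label{ell}
g\in X,\ \cA g\in W^s_p(G)\quad\Longrightarrow\quad g\in W^{s+2}_p(G),\qquad s\in\{2-1/p,\,2\}.
\end{equation}

For $a\in\bA$ and $M\in\bA^*$ define
$$\Lambda_M(h,a)=\sigma|\Gamma|+\langle M,a\rangle-\int_\Omega P(a-\gamma y).$$
Integrating in $y$ shows that $\Lambda_M$ is of class $C^4$ near $(h_*,a_*)\in C^1(\overline G)\times\bA$. It is uniformly concave in $a$, and $\partial_a\Lambda_M=M-\sM(a,h)$. Hence for $(h,M)$ near $(h_*,M_*)$ it has a unique maximizer $a(h,M)$ near $a_*$, which is of class $C^3$. The function
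$$\cF_M(h)=\Lambda_M(h,a(h,M))$$
satisfies $\cF_M'=\partial_h\Lambda_M$ and is therefore of class $C^4$. For $h\in X$ its $L_2$-gradient is
$$\nabla\cF_M(h)=-\sigma H(h)+\jp{P(a(h,M)-\gamma h)}.$$

Let $z=(w,h)$ be near $z_*$, with mass $M$, and let $a=a(h,M)$. Then
\begin{equation}\label{breg}
\sE(z)-\cF_M(h)=\int_\Omega\big(P(a-\gamma y)-P(w-\gamma y)-\varrho\,(a-w)\big)\simeq|w-a|_2^2.
\end{equation}
If $z$ is regular, then also
\begin{equation}\label{poin}
|w-a|_{H^1_2(\Omega\setminus\Gamma)}+|\nabla\cF_M(h)|_2\le C\sqrt{\sD(z)}.
\end{equation}
Indeed, $(w,h)$ and $(a,h)$ have the same mass. So $w-a$ has mean zero with respect to a weight which is bounded above and below. This holds in each phase in case {\bf(i)}, and in $\Omega$ in case {\bf(ii)}, where $w\in H^1_2(\Omega)$. Poincar\'e's inequality bounds the first term in \eqref{poin}. The trace theorem bounds the second, as $\nabla\cF_M(h)=\jp{P(a-\gamma h)-P(w-\gamma h)}$.

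Now put $\cF=\cF_{M_*}-\sE_*$ and $a(h)=a(h,M_*)$. The forms $\cF_M''(h)$ are bounded on $H^1_2(G)$, and as such they depend continuously on $(h,M)$. The self-adjoint operator $\cH$ in $L_2(G)$ associated with $\cF''(h_*)$ is a finite rank perturbation of $\cA$ with Neumann conditions:
\begin{equation}\label{hess}
(\cH g|g)=(\cA g|g)+\max_{b\in\bA}\Big(2\int_G\jp{b\varrho_*}g-\int_\Omega b^2P''(a_*-\gamma y)\Big).
\end{equation}
Let $N\subset X\cap H^4_p(G)$ be the finite-dimensional space spanned by the eigenfunctions with eigenvalue $\le0$, and $\Pi$ the orthogonal projection onto $N$.

The map $\nabla\cF:X\to L_p(G)$ is of class $C^3$, and $\cH:X\cap N^\perp\to L_p(G)\cap N^\perp$ is an isomorphism. For small $\xi\in N$, the implicit function theorem yields
$$h_\xi=h_*+\xi+\eta(\xi),\qquad\eta(\xi)\in X\cap N^\perp,\qquad|\eta(\xi)|_X\le C|\xi|^2,$$
with $\nabla\cF(h_\xi)\in N$. By \eqref{ell} it also applies to the $C^1$-map $\nabla\cF:X\cap H^4_p\to H^2_p$, so $h_\xi\to h_*$ in $H^4_p(G)$ as $\xi\to0$. We set
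$$f(\xi)=\cF(h_\xi),\qquad\text{so that}\qquad\nabla f(\xi)=\nabla\cF(h_\xi).$$
Thus $f\in C^4$, and $f$ is analytic if $\psi$ is.

\begin{lem}\label{red}
Let $z=(w,h)$ be near $z_*$, with mass $M_*$, and let $\xi=\Pi(h-h_*)$. Then
$$\sE(z)-\sE_*=f(\xi)+R,\qquad R\simeq|w-a(h)|_2^2+|h-h_\xi|_{H^1_2}^2.$$
If $z$ is regular, then $R+|\nabla f(\xi)|^2\le C\sD(z)$.
\end{lem}

\begin{proof}
The function $g=h-h_\xi$ is orthogonal to $N$. Hence $\cF'(h_\xi)g=0$, and $\cF''(g,g)\simeq|g|^2_{H^1_2}$ along the segment from $h_\xi$ to $h$. Therefore
$$\cF(h)-f(\xi)\simeq|g|^2_{H^1_2}\simeq\cF'(h)g.$$
For $h\in X$ this gives $|g|_{H^1_2}\le C|\nabla\cF(h)|_2$. Moreover, $|\nabla f(\xi)|\le|\nabla\cF(h)|_2+C|g|_{H^1_2}$. Now use \eqref{breg} and \eqref{poin}.
\end{proof}

We note three consequences. First, $z_*$ is a (strict) local minimizer if and only if $h_*$ is one for $\cF$, if and only if $0$ is one for $f$.

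Second, consider the condition
\begin{equation}\label{U}
\liminf_{h\to h_*\text{ in }C^1}\ \cF(h)/|h-h_*|_2^4<0.
\end{equation}
It is equivalent to $\liminf_{\xi\to0}f(\xi)/|\xi|^4<0$. Write $f=f_2+f_3+f_4+o(|\xi|^4)$ with $f_n$ homogeneous of degree $n$. Since $f_2\le0$ and $f_3$ is odd, \eqref{U} holds if and only if these forms do not all vanish and the first nonzero one takes a negative value.

Third, the \L ojasiewicz inequality \cite{Lo} states that an analytic $f$ with $f(0)=0$ satisfies $|f|^{1-\theta}\le C|\nabla f|$ near $0$, for some $\theta\in(0,1/2]$. If $\cH$ is injective, this holds with $\theta=1/2$ without analyticity. Whenever it holds, the lemma and its proof give
\begin{equation}\label{LS}
|\cF(h)|^{1-\theta}\le C|\nabla\cF(h)|_2,\qquad|\sE(z)-\sE_*|^{1-\theta}\le C\sqrt{\sD(z)},
\end{equation}
for $h\in X$ near $h_*$ and for regular $z$ of mass $M_*$ near $z_*$.

\medskip
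\noindent{\bf (c) Flat Equilibria.}
For the rest of this section $h_*$ is constant. Derivatives of $P$ without argument are evaluated at $s_*=a_*-\gamma h_*$, so $\jp{P'}=\jp{\varrho_*}$. Let $c_j=|G|^{-1}\int_{\Omega_j}P''(a_*-\gamma y)$, that is,
$$\gamma c_1=\varrho_*(-\underline h)-P_1',\qquad\gamma c_2=P_2'-\varrho_*(\overline h).$$
For pairs $\zeta,\zeta'$ put
$$\{\zeta,\zeta'\}=\frac{\zeta_1\zeta_1'}{c_1}+\frac{\zeta_2\zeta_2'}{c_2}\ \text{ in case {\bf(i)}},\qquad\{\zeta,\zeta'\}=\frac{\jp{\zeta}\jp{\zeta'}}{c_1+c_2}\ \text{ in case {\bf(ii)}}.$$
Then $\{\zeta,\zeta\}=\max_{b\in\bA}(2\jp{b\zeta}-c_1b_1^2-c_2b_2^2)$. Let $\Pi_l$ be the projection onto the eigenspace $N_l$ of $\mu_l$. By \eqref{hess}, $\cH$ equals $\sigma(\mu_l-\mu_*)$ on $N_l$ for $l\ge1$, and on the constants it equals
$$K=\{P',P'\}-\gamma\jp{P'}.$$
This agrees with the second variation in \cite[Section 2]{PSW}. In case {\bf(i)} we have $K>0$, because $\gamma c_2<P_2'$. In case {\bf(ii)},
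$$K=\jp{\varrho_*}\big(\varrho_*(\overline h)-\varrho_*(-\underline h)\big)/(c_1+c_2),$$
and $K=0$ forces $\jp{\varrho_*}=\gamma(c_1+c_2)>0$.

\medskip
\noindent{\bf (d) The Critical Surface Tension.}
Let $\mu_*=\mu_1$. For $\xi\in N_1$ define
\begin{align}
q_3(\xi)&=\frac{\gamma^2\jp{P''}}6\int_G\xi^3,\label{q3}\\
q_4(\xi)&=\frac{\gamma^2\Theta}{8|G|}|\xi|_2^4-\frac\sigma8|\nabla\xi|_4^4-\frac{\gamma^3\jp{P'''}}{24}|\xi|_4^4-\frac{\gamma^4\jp{P''}^2}{8\sigma}\sum_{l\ge2}\frac{|\Pi_l(\xi^2)|_2^2}{\mu_l-\mu_1},\label{q4}
\end{align}
where
$$\Theta=\{P'',P''\}-\frac{(\{P',P''\}-\gamma\jp{P''})^2}K\ \text{ in case {\bf(i)}},\qquad\Theta=\frac{\gamma\jp{P''}^2}{\jp{P'}}\ \text{ in case {\bf(ii)}}.$$
In case {\bf(ii)} with $K\neq0$, the first expression for $\Theta$ reduces to the second. We claim that
\begin{equation}\label{exp}
N=N_1\quad\text{and}\quad f=q_3+q_4+o(|\xi|^4),\qquad\text{if }K>0.
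\end{equation}

The first assertion follows from {\bf(c)}. Since $\xi$ has mean zero, $a'(h_*)\xi=0$. So $f(\xi)$ is the minimum over $\eta\in X\cap N_1^\perp$ of the maximum over $b\in\bA$ of $\Lambda_{M_*}(h_*+\xi+\eta,a_*+b)-\sE_*$, where we may restrict to $|\eta|_X\le C|\xi|^2$ and $|b|\le C'|\xi|^2$, with $C$ and then $C'$ large. In this range, Taylor's formula shows that the expression equals, uniformly up to $o(|\xi|^4)$,
\begin{align*}
q_3(\xi)&-\frac\sigma8|\nabla\xi|_4^4-\frac{\gamma^3\jp{P'''}}{24}|\xi|_4^4+\frac\sigma2\int_G(|\nabla\eta|^2-\mu_1\eta^2)+\frac{\gamma^2\jp{P''}}2\int_G\xi^2\eta\\
&+\int_G\jp{b(P'\eta-\tfrac\gamma2P''\xi^2)}-\frac{|G|}2(c_1b_1^2+c_2b_2^2).
\end{align*}
Minimizing over the components $\Pi_l\eta$, $l\ge2$, produces the sum in \eqref{q4}. Let $\tau$ and $s$ be the means of $\eta$ and $\xi^2$. After maximizing over $b$, the terms containing $\tau$ or $b$ become
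$$|G|\Big(\frac K2\tau^2-\frac{\gamma s\tau}2\big(\{P',P''\}-\gamma\jp{P''}\big)+\frac{\gamma^2s^2}8\{P'',P''\}\Big).$$
The minimum over $\tau$ is $|G|\gamma^2s^2\Theta/8$. These optimizers lie in the admitted range, and \eqref{exp} follows.

\medskip
\noindent{\bf (e) Vertical Translations.}
Consider case {\bf(ii)} with $\jp{\varrho_*}>0$. The flat equilibria near $z_*$ are $(a_*+\gamma\tau,h_*+\tau)$, and their masses are
$$\sm(\tau)=\frac{|G|}\gamma\big(P_1(a_*+\gamma\tau+\gamma\underline h)-P_2(a_*+\gamma\tau-\gamma\overline h)\big).$$
Note that $\sm'(0)=|G|(\varrho_*(-\underline h)-\varrho_*(\overline h))$ has the sign of $-K$. For any $h$ near $h_*$, integration in $y$ gives
\begin{equation}\label{massid}
\sM(a_*+\gamma\tau,h+\tau)=\sm(\tau)+\frac1\gamma\int_G\jp{P(a_*-\gamma h)}.
\end{equation}
Differentiating in $\tau$ and using \eqref{massid}, one finds that $\Lambda_M$ splits exactly:
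\begin{equation}\label{split}
\Lambda_M(h+\tau,a_*+\gamma\tau)=\Lambda_M(h,a_*)+\Psi_M(\tau),\qquad\Psi_M(\tau)=\gamma\int_0^\tau(M-\sm(s))\,ds.
\end{equation}
As $\jp{P'}>0$, the function $\Lambda_M(\cdot,a_*)$ is strictly concave along vertical translations. It is maximal at the translate $\hat h=h-\tau(h)$ determined by $\int_G\jp{P(a_*-\gamma\hat h)}=0$, and $|\tau(h)|\le C|h-h_*|_2$. By \eqref{massid} we have $a(\hat h)=a_*$, so
$$\cF(\hat h)=\Lambda_M(\hat h,a_*)-\Lambda_M(h_*,a_*).$$
This number depends neither on $M$ nor on $\underline h,\overline h$. Since $\cF_M(h)\ge\Lambda_M(h,a_*+\gamma\tau(h))$, we obtain
\begin{equation}\label{low}
\cF_M(h)\ge\Lambda_M(h_*,a_*)+\cF(\hat h)+\Psi_M(\tau(h)).
\end{equation}

In either case, we call a flat equilibrium
\begin{itemize}
\item {\em vertically stable} if $K>0$, or if $K=0$ and $\tau(\sm(\tau)-\sm(0))<0$ for all small $\tau\neq0$;
\item {\em vertically unstable} if $K<0$, or if $K=0$ and $\tau(\sm(\tau)-\sm(0))\ge0$ for all small $\tau$ of one sign.
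\end{itemize}
In case {\bf(i)} the first alternative always holds. For analytic $\psi$ exactly one of the two holds. We collect our findings.

\begin{thm}\label{var}
Let $z_*$ be flat. If $\mu_*>\mu_1$ or $K<0$, then \eqref{U} holds. If $z_*$ is vertically stable, the following is true.\\
{\bf (a)} If $\mu_*<\mu_1$, then $z_*$ is a strict local minimizer. The same holds if $\mu_*=\mu_1$, $q_3\equiv0$, and $q_4>0$ on $N_1\setminus\{0\}$.\\
{\bf (b)} If $\mu_*=\mu_1$, and $q_3\not\equiv0$ or $q_4$ takes a negative value, then \eqref{U} holds.
\end{thm}

\begin{proof}
In view of the spectrum of $\cH$ and \eqref{exp}, only the vertically stable case with $K=0$ is left. In case {\bf(ii)} with $\jp{\varrho_*}>0$, vertical stability implies $\Psi_{M_*}(\tau)>0$ for small $\tau\neq0$. By \eqref{low}, $\cF(h)\ge\cF(\hat h)$, with equality only for $h=\hat h$. Also $|\hat h-h_*|_2\le C|h-h_*|_2$. So strict minimality and \eqref{U} can be tested on the functions $\hat h$ alone. Hence these properties do not depend on the position of top and bottom, as long as $z_*$ is vertically stable. Neither do $\mu_*$, $q_3$, $q_4$. Moving top and bottom close to the interface makes $K>0$, and the assertions follow.
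\end{proof}

\section{Local Well-Posedness near an Equilibrium}

In this section $z_*$ is again an arbitrary equilibrium. Maximal regularity near a flat interface is treated in \cite[Theorem 3.1]{PSW}. We give a different proof, which allows for curved interfaces.

\subsection{Transformation to a Fixed Domain}
Let $Q=G\times(-1,1)$ and $\Sigma=G\times\{0\}$. Define
$$Y_h=(1-y)h+y\overline h\ \text{ for }y\ge0,\qquad Y_h=(1+y)h+y\underline h\ \text{ for }y\le0,$$
and $v(t,x,y)=w(t,x,Y_h)$. We identify $(w,h)$ with $z=(v,h)$. The derivatives $\partial_t$ and $\nabla$ turn into
$$\partial_t-\frac{\partial_tY_h}{\partial_yY_h}\partial_y,\qquad\nabla_h=\Big(\nabla_x-\frac{\nabla_xY_h}{\partial_yY_h}\partial_y,\ \frac1{\partial_yY_h}\partial_y\Big).$$
The side conditions remain linear:
\begin{equation}\label{side}
(v_1,v_2)\in\bA\text{ on }\Sigma,\qquad\partial_\nu v=0\text{ on }\partial Q,\qquad\partial_\nu h=0\text{ on }\partial G.
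\end{equation}
For $J=(0,T)$, let $\EE=\EE_v\times\EE_h$ consist of the pairs with \eqref{side} and
\begin{align*}
v&\in H^1_p(J;L_p(Q))\cap L_p(J;H^2_p(Q\setminus\Sigma)),\\
h&\in W^{3/2-1/2p}_p(J;L_p(G))\cap W^{1-1/2p}_p(J;H^2_p(G))\cap L_p(J;W^{4-1/p}_p(G)).
\end{align*}
This is the solution class of \cite{PSW}, without time weight. The data space is
\begin{gather*}
\FF=L_p(J\times Q)\times\FF_2\times(\FF_1\otimes\bA^*),\\
\FF_i=W_p^{i/2-1/2p}(J;L_p(G))\cap L_p(J;W_p^{i-1/p}(G)).
\end{gather*}

Let $\cN(z)$ be the triple of transformed left-hand sides of \eqref{P}. It is a $C^1$-map from a neighborhood of $z_*$ in $\EE$ to $\FF$. Indeed, as $p>d+2$, the spaces $\FF_i$ are algebras of continuous functions and $\nabla v$ is bounded. Further, $\nabla h,\nabla^2h\in\FF_2$ and $\partial_th\in\FF_1$. As $P\in C^3$, the maps $z\mapsto P(v-\gamma Y_h)$ and $z\mapsto P'(v-\gamma Y_h)$ are of class $C^1$ into $H^1_p(L_p)\cap L_p(H^2_p)$ and $H^1_p(L_p)\cap L_p(H^1_p)$, respectively. Their traces on $\Sigma$ lie in $\FF_2$ and $\FF_1$.

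Since $a_*$ is constant in the phases, $L=\cN'(z_*)$ is given by
\begin{gather*}
L(v,g)=\big(\cP v,\ \jp{\varrho_*v}+\cA g,\ (\varrho_*\partial_tg+\cB v)^\sharp\big),\\
\cP v=m_*\partial_tv-\nabla_{h_*}\!\cdot(k\varrho_*^2\nabla_{h_*}v),\qquad\cB v=k\varrho_*^2\,{\sf n}_{h_*}\!\cdot\nabla_{h_*}v,
\end{gather*}
where $m_*=P''(a_*-\gamma Y_{h_*})$ is positive and of class $C^1$ in the closed phases.

\subsection{Maximal $L_p$-Regularity}
Let $T\le1$. Spaces with vanishing time traces are normed as restrictions of those over $(0,1)$. Then causal operators are bounded uniformly in $T$, and no constant below depends on $T$. We proceed in four steps.

\medskip\noindent
{\bf Step 1.} The problem
\begin{equation}\label{bulk}
\cP v=f_1\in L_p(J\times Q),\qquad(\cB v)^\sharp=f_3\in{}_0\FF_1\otimes\bA^*
\end{equation}
has a unique solution $v\in{}_0\EE_v$, depending boundedly on the data.

Without the lateral boundary this is classical. Scalar parabolic equations with conormal boundary conditions have maximal $L_p$-regularity, and so do those with continuity and a prescribed conormal flux jump across an interface; see \cite[Sections 6.1--6.3, 6.5]{PS16}. The localization which reduces this to constant coefficients works on compact manifolds. It needs only continuous top order coefficients, bounded lower order coefficients, and Lipschitz coefficients in the boundary operators.

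We remove the lateral boundary by reflection, in the spirit of \cite{Wi,PSW}. Glue two copies of $\overline G$ along $\partial G$, using the collar coordinate $\delta={\rm dist}(x,\partial G)$. This gives a closed $C^3$-manifold. Extend oddly the coefficients of terms containing exactly one $\partial_\delta$, and evenly all other coefficients and the data. In the principal parts of $\cP$ and $\cB$, the oddly extended coefficients contain the factor $\partial_\delta h_*$, which vanishes on $\partial G$. Hence they remain Lipschitz, and the classical result applies. By uniqueness the solution is even, and even solutions correspond exactly to solutions of \eqref{bulk} with $\partial_\nu v=0$.

\medskip\noindent
{\bf Step 2.} Let $S=\partial_t^{1/2}$, with zero initial condition, and
$$\GG={}_0W_p^{1-1/2p}(J;L_p(G)),\qquad\HH={}_0W_p^{3/2-1/2p}(J;L_p(G))\cap{}_0W_p^{1-1/2p}(J;X).$$
If ${\sf c}\in C(\overline G)$ is positive and $\omega$ is large, then
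\begin{equation}\label{frac}
{\sf c}(S+\omega)+\cA:\HH\to\GG\quad\text{is an isomorphism.}
\end{equation}
Indeed, in $L_p(J\times G)$ the operators $S$ and $A=\omega+{\sf c}^{-1}\cA$, the latter with domain $L_p(J;X)$, are invertible and sectorial. Their resolvents commute, and their angles add up to less than $\pi$. By the theorem of Da Prato and Grisvard \cite{DG}, for $F$ in the real interpolation space $D_S(1-1/p,p)={}_0W_p^{1/2-1/2p}(J;L_p(G))$ there is a unique solution of $Sg+Ag=F$, and $Sg$, $Ag$ lie in this space. Applying $S^{-1}$ gives \eqref{frac}.

By interpolation, $\HH\hookrightarrow{}_0W_p^{5/4-1/2p}(J;H^1_p(G))$. Hence $\partial_t:\HH\to{}_0\FF_1$ is bounded, and for some $\kappa>0$
\begin{equation}\label{lower}
[g]:=\|\partial_tg\|_{L_p(J;H^1_p)}+\|Sg\|_{L_p(J;H^2_p)}\le CT^\kappa\|g\|_\HH.
\end{equation}

\medskip\noindent
{\bf Step 3.} For $g\in\HH$ let $\cK g$ solve \eqref{bulk} with $f_1=0$ and $f_3=-\varrho_*^\sharp\partial_tg$. We approximate $\cK g$ by a boundary layer.

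Let $-A_*$ be the coefficient of $\partial_y^2$ in $\cP$, and let $B_j$ be that of $\partial_y$ in $\cB$ on side $j$. Both $A_*$ and $B_j$ are positive. Let $\lambda_j^0(x)$ be the trace of $(m_*/A_*)^{1/2}$ on side $j$ of $\Sigma$, and define $b^0(x)\in\bA$ by
\begin{equation}\label{b0}
\sum_jB_j\lambda_j^0b_j^0b_j=\jp{b\varrho_*}\qquad\text{for all }b\in\bA.
\end{equation}
Since $\varrho_*^\sharp\neq0$ we have $b^0\neq0$, and so
$${\sf c}:=\jp{b^0\varrho_*}=\sum_jB_j\lambda^0_j(b_j^0)^2>0.$$
Given a small $\ve>0$, choose $\lambda^\ve\in C^2(\overline G;\RR^2)$ and $b^\ve\in C^2(\overline G;\bA)$ with vanishing normal derivatives, uniformly within $\ve$ of $\lambda^0$ and $b^0$. With $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, put
$$W(\cdot,\cdot,s)=e^{-sS}Sg,\qquad\bar v(t,x,y)=\chi(y)\,b^\ve(x)\,W(t,x,\lambda^\ve(x)|y|).$$
Then $\partial_tW=\partial_s^2W=Se^{-sS}\partial_tg$, and at $s=0$ we have $W=Sg$ and $\partial_sW=-\partial_tg$.

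Since $\partial_tg\in D_S(1-1/p,p)$, the $L_p$-norm of $\partial_s^2W$ is at most $C\|g\|_\HH$. Since $e^{-sS}$ and $sSe^{-sS}$ are uniformly bounded, the $L_p$-norms of
\begin{equation}\label{list}
W,\quad\nabla_xW,\quad\nabla_x^2W,\quad\partial_sW,\quad\nabla_x\partial_sW,\quad s\partial_s^2W
\end{equation}
over bounded $s$-intervals are at most $C[g]$. In particular, $\bar v\in{}_0\EE_v$. By the chain rule, $\cP\bar v$ equals $\chi b^\ve(m_*-A_*(\lambda^\ve)^2)\partial_s^2W$ plus bounded multiples of the functions \eqref{list}. Here
$$|m_*-A_*(\lambda^\ve)^2|\le C(\ve+|y|).$$
By \eqref{b0}, $(\varrho_*\partial_tg+\cB\bar v)^\sharp$ equals $\partial_tg$ times a $C^1$-function bounded by $C\ve$, plus $C^1$-multiples of $\nabla_x(b^\ve Sg)$. Therefore
$$\|\cP\bar v\|_{L_p}+\|(\varrho_*\partial_tg+\cB\bar v)^\sharp\|_{\FF_1}\le C\ve\|g\|_\HH+C_\ve[g].$$
By Step 1, $\cK g-\bar v$ satisfies the same bound in $\EE_v$. As $\jp{\varrho_*\bar v}=\jp{b^\ve\varrho_*}Sg$, the trace theorem and \eqref{lower} yield
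\begin{equation}\label{layer}
\|\jp{\varrho_*\cK g}-{\sf c}(S+\omega)g\|_\GG\le(C\ve+C_\ve T^\kappa)\|g\|_\HH.
\end{equation}

\medskip\noindent
{\bf Step 4.} Let $(f_1,f_2,f_3)\in{}_0\FF$, and let $v^0$ solve \eqref{bulk}. Then $L(v,g)=(f_1,f_2,f_3)$ is equivalent to $v=v^0+\cK g$ and
$$\jp{\varrho_*\cK g}+\cA g=f_2-\jp{\varrho_*v^0}.$$
Choose first $\ve$ and then $T$ small. By \eqref{frac}, \eqref{layer} and a Neumann series, there is a unique solution $g\in\HH$. The equation shows $\cA g\in\FF_2$, so $g\in L_p(J;W^{4-1/p}_p(G))$ by \eqref{ell}. We have proved the following result.

\begin{thm}\label{MR}
For every equilibrium and all sufficiently small $T>0$, the operator $L:{}_0\EE\to{}_0\FF$ is an isomorphism.
\end{thm}

\subsection{The Local Semiflow}
Fix such a $T$. For $z\in\EE$ we include the interface velocity in the time trace and write $z(t)=(v(t),h(t),\partial_th(t))$. Let $X_\tr=\{z(0):z\in\EE\}$, with the quotient norm $|\cdot|_\tr$. This is the space of initial data for the class $\EE$. Its elements have the regularity $W^{2-2/p}_p\times W^{4-3/p}_p\times W^{2-6/p}_p$ described in \cite[Section 3.2]{PSW}. We use only that $X_\tr$ is reflexive, that it embeds compactly into $C^1\times C^3\times C$ (phase by phase), and that $\EE\hookrightarrow C(\overline J;X_\tr)$.

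The {\em state manifold} $\cSM$ consists of those $(v,h,h_1)\in X_\tr$ which satisfy the two interface equations of \eqref{P} with $h_1$ in place of $\partial_th$. Near $z_*$, a state is a regular configuration, and $h_1$ is determined by $(v,h)$. Let
$$B(r)=\{z\in\cSM:|z-z_*|_\tr\le r\}.$$
For small $r$ this set is compact in $C^1\times C^3\times C$.

For configurations define the functional $\sr(z)\in\cV^*$ and the {\em weak distance} $\sd$ by
$$\langle\sr(z),\phi\rangle=\int_\Omega\varrho\phi,\qquad\sd(z,\tilde z)=|\sr(z)-\sr(\tilde z)|_{\cV^*}.$$
Near $z_*$ the map $\sr$ is injective; in case {\bf(ii)} this is because $\Gamma$ is the jump set of $\varrho$. By compactness, $\sd$ induces the topology of $C^1\times C^3\times C$ on $B(r)$. Transforming the integral to $Q$ shows that $\sr$ is of class $C^1$ with respect to the sup-norm of $(v,h)$, and
$$\langle\sr'(z_*)(v,g),\phi\rangle=\int_Qm_*v\,\phi(x,Y_{h_*})\,\partial_yY_{h_*}-\int_G\jp{\varrho_*\phi}g.$$
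This is the sum of a bulk measure and a surface measure, so $\sr'(z_*)$ is injective. Along solutions, \eqref{diss} gives
\begin{equation}\label{speed}
\sd(z(t),z(s))\le C\int_s^t\sqrt\sD.
\end{equation}

\begin{thm}\label{flow}
There are $r_0,\omega,C>0$ with the following properties. Each $z_0\in B(r_0)$ is the initial value of a unique solution, locally in time of class $\EE$, which can be continued as long as it stays in $B(r_0)$. If it stays there up to time $t$, and if $\bar z\in B(r_0)$ is an equilibrium, then
\begin{equation}\label{ws}
|z(t)-\bar z|_\tr\le Ce^{-\omega t}|z_0-\bar z|_\tr+C\sup_{s\le t}e^{-\omega(t-s)}\sd(z(s),\bar z).
\end{equation}
If $z_*$ is flat and $z_0$ is independent of $x$, then so is the solution.
\end{thm}

\begin{proof}
Choose $z^\flat\in\EE$ with $z^\flat(0)=z_0$ and $\|z^\flat-z_*\|_\EE\le C|z_0-z_*|_\tr$. Since $z_0\in\cSM$, we have $\cN(z^\flat+\zeta)\in{}_0\FF$ for small $\zeta\in{}_0\EE$. As $\cN\in C^1$, the map
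$$\Phi(\zeta)=\zeta-L^{-1}\cN(z^\flat+\zeta)$$
is a contraction of a fixed small ball in ${}_0\EE$. Its fixed point gives a solution with $\|z-z_*\|_\EE\le C|z_0-z_*|_\tr$. For flat $z_*$, the operator $L$ commutes with averaging over $G$. So for $x$-independent $z_0$ the construction stays within $x$-independent functions.

Let $z^\flat+\zeta$ be any solution on a short time interval, with $\zeta$ extended to an element of ${}_0\EE$ and by zero to $t<0$. For small $\delta>0$, the function $\zeta-\zeta(\cdot-\delta)$ lies in the ball and equals $\zeta$ on $(0,\delta)$. By Theorem \ref{MR} on $(0,\delta)$, all its iterates under $\Phi$ equal $\zeta$ there, and hence so does the fixed point. After decreasing $r_0$, this argument can be restarted at any later time. This proves uniqueness.

Now let $\zeta=(v,g)=z-\bar z$. From $\cN(z)=\cN(\bar z)=0$ we get $\|L\zeta\|_\FF\le o(1)\|\zeta\|_\EE$, where $o(1)\to0$ as $r_0\to0$. Subtracting an extension of $\zeta(0)$ and applying Theorem \ref{MR} gives
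\begin{equation}\label{lip}
\|\zeta\|_\EE\le C|\zeta(0)|_\tr.
\end{equation}
Let $\vartheta(t)$ be smooth, equal to $0$ near $0$ and to $1$ near $T$. The commutator
$$L(\vartheta\zeta)-\vartheta L\zeta=\vartheta'\,(m_*v,0,\varrho_*^\sharp g)$$
is a compact operator from the reflexive space $\EE$ to $\FF$. Since $\sr'(z_*)$ is injective, Ehrling's lemma bounds it by
$$\ve\|\zeta\|_\EE+C_\ve\sup_J|\sr'(z_*)\zeta|_{\cV^*}\le(\ve+C_\ve o(1))\|\zeta\|_\EE+C_\ve\sup_J\sd(z,\bar z).$$
Apply Theorem \ref{MR} to $\vartheta\zeta$, use \eqref{lip}, and choose first $\ve$ and then $r_0$ small. The result is
$$|\zeta(T)|_\tr\le\tfrac12|\zeta(0)|_\tr+C\sup_J\sd(z,\bar z).$$
Iteration and \eqref{lip} yield \eqref{ws} with $\omega=(\log2)/(2T)$.
\end{proof}

\section{Stability of Equilibria}

The equilibrium $z_*$ is {\em stable} if for each $r>0$ all solutions starting sufficiently close to $z_*$ in $\cSM$ are global and remain in $B(r)$. Otherwise it is {\em unstable}. We add {\em at fixed mass} if only initial values of mass $M_*$ are admitted. By \eqref{ws}, a solution which starts close to $z_*$ can leave $B(r)$ only after $\sd(z(t),z_*)$ has exceeded $cr$. Consequently:
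\begin{itemize}
\item[{\bf(S)}] Stability follows if, for some small $r$, the supremum of $\sd(z(t),z_*)$ up to the exit time from $B(r)$ tends to $0$ as $z_0\to z_*$.
\end{itemize}

\subsection{States of Low Energy}
For a state $z$ of mass $M_*$ near $z_*$, let $\xi$ and $R$ be as in Lemma \ref{red}, and let $z_\xi=(a(h_\xi),h_\xi)$. Comparing densities in $L_1$ gives $\sd(z,z_\xi)\le C\sqrt R$. Injectivity of $\sr'(z_*)$ gives $\sd(z_\xi,z_*)\simeq|\xi|$. Hence
\begin{equation}\label{comp}
c|\xi|-C\sqrt R\le\sd(z,z_*)\le C(|\xi|+\sqrt R).
\end{equation}
In general $z_\xi$ is not a state, as it violates the second equation of \eqref{P}. This can be repaired at small cost in energy.

\begin{lem}\label{data}
Let $\delta>0$. For small $\xi\in N$ there is a state $z^\xi$ with interface $h_\xi$, mass $M_*$, and $R\le\delta|\nabla f(\xi)|^2$. Moreover, $z^\xi\to z_*$ in $X_\tr$ as $\xi\to0$.
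\end{lem}

\begin{proof}
Write $h=h_\xi$ and $a=a(h)$. Let $b=(0,1)$ in case {\bf(i)} and $b=(1,1)$ in case {\bf(ii)}, so that $\jp{b\varrho_*}\ne0$. Recall that $\nabla f(\xi)\in N$ is a function on $G$. We solve
$$\jp{P(a+\zeta_0b-\gamma h)}=\jp{P(a-\gamma h)}-\nabla f(\xi)=\sigma H(h)$$
pointwise for $\zeta_0(x)$. The solution is a $C^3$-function of $a$, $h(x)$ and $\nabla f(\xi)(x)$, and it vanishes with the last argument. Thus $\zeta_0\in X$ and $|\zeta_0|_X\le C|\nabla f(\xi)|$.

The operator $A=(1-\Delta_N)^{1/2}$ in $L_p(G)$ has domain $H^1_p(G)$, and in each phase $\partial_yY_h$ depends only on $x$. Put
$$\zeta_1={\rm sgn}(y)\,(1-e^{-|y|A})A^{-1}\big(\partial_yY_h\,\beta^2\,\nabla h\cdot\nabla\zeta_0\big).$$
This function is bounded by $C|\nabla f(\xi)|$ in $H^2_p(Q\setminus\Sigma)$, satisfies the lateral Neumann condition, and vanishes on $\Sigma$. Moreover, ${\sf n}_h\cdot\nabla_h(\zeta_0+\zeta_1)=0$ on $\Sigma$.

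Let $\chi$ be as in Section 3.2, and let $\chi_0\in C_c^\infty((-1,1)\setminus\{0\})$ be even, nonnegative and nonzero. Define
$$v=a+\chi(y/\ve)(\zeta_0+\zeta_1)\,b+\chi_0(y)\,\tilde b,\qquad\tilde b\in\bA.$$
The derivative of the mass with respect to $\tilde b$ is positive definite. So the mass equals $M_*$ for some $|\tilde b|\le C\ve|\nabla f(\xi)|$. Then $z^\xi=(v,h,0)$ satisfies the interface equations, and $R\le C\ve|\nabla f(\xi)|^2$. Fix $\ve$ with $C\ve\le\delta$. As a function constant in time, $(v,h)$ belongs to $\EE$, and it tends to $z_*$ in $\EE$ as $\xi\to0$.
\end{proof}

\subsection{Nonlinear Stability of General Equilibria}
Our first main result reads as follows.

\begin{thm}\label{general}
Let $p>d+2$, and let $z_*$ be any equilibrium in case {\bf(i)} or {\bf(ii)}.\\
{\bf (a)} If $z_*$ is a strict local minimizer, it is stable.\\
{\bf (b)} If \eqref{U} holds, in particular if $\cH$ has a negative eigenvalue, then $z_*$ is unstable, even at fixed mass.\\
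{\bf (c)} If $\psi$ is analytic, then $z_*$ is stable at fixed mass if and only if it is a local minimizer.\\
{\bf (d)} Let $\psi$ be analytic or $\cH$ injective, and let $r$ be small. Then every solution which remains in $B(r)$ converges in $X_\tr$ to an equilibrium. The rate is at least algebraic, and it is exponential if $\cH$ is injective.
\end{thm}

\begin{proof}
{\bf (a)} Choose $r$ such that $z_*$ is the only point of $B(r)$ with mass $M_*$ and energy at most $\sE_*$. By compactness,
$$\sup\{\sd(z,z_*):z\in B(r),\ \sM(z)=\sM(z_0),\ \sE(z)\le\sE(z_0)\}\to0\quad\text{as }z_0\to z_*.$$
Now apply {\bf(S)}.

\smallskip\noindent
{\bf (b)} Let $f_n$, $2\le n\le4$, be the first nonzero Taylor form of $f$. The \L ojasiewicz inequality for this polynomial and homogeneity give $\theta\in(0,1/2]$ with $|\nabla f_n|\ge c|f_n|^{1-\theta}$ on the unit sphere. Abbreviate $\sd=\sd(z,z_*)$, and for $\ve\in(0,1)$ let
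$$F=\sE-\sE_*+\ve\sd^n.$$
We claim that for small $r=r(\ve)$, every $z\in B(r)$ of mass $M_*$ with $F<0$ satisfies
\begin{equation}\label{chet}
\sd\le C|\xi|,\qquad\sqrt\sD\ge c\,\ve^{1-\theta}|\xi|^{n-1},
\end{equation}
with constants independent of $\ve$.

Indeed, $F<0$ implies $R\le-f(\xi)\le C|\xi|^n$, and the first inequality follows from \eqref{comp}. By \eqref{comp} again, $\sqrt R\ge c|\xi|$ or $\sd\ge c|\xi|$. In the first case $\sqrt\sD\ge c|\xi|$ by Lemma \ref{red}. In the second case $f(\xi)\le-c\ve|\xi|^n$. For small $r$ the same holds for $f_n$, with a smaller $c$, and so $|\nabla f_n(\xi)|\ge c\ve^{1-\theta}|\xi|^{n-1}$. Since $\nabla f=\nabla f_n+o(|\xi|^{n-1})$, Lemma \ref{red} gives \eqref{chet}.

By \eqref{speed} and \eqref{chet}, a solution in this region satisfies, for almost all $t$,
$$\frac d{dt}F\le-\sD+C\ve\sd^{n-1}\sqrt\sD\le-(1-C\ve^\theta)\sD\le0,$$
if $\ve$ is small. Suppose it starts with $F(z_0)<0$ and never leaves $B(r)$. Then $C|\xi|^n\ge-F\ge-F(z_0)$ for all time. So $\sD$ is bounded below by a positive constant, which is impossible because $\sE$ is bounded on $B(r)$.

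Finally, choose $\xi_0$ with $f_n(\xi_0)<0$. The states of Lemma \ref{data} satisfy
$$F(z^{s\xi_0})\le s^n\big(f_n(\xi_0)+C\delta+C\ve+o(1)\big),\qquad s\to0+.$$
This is negative if $\delta$ and $\ve$ were chosen small.

\smallskip\noindent
{\bf (c)} Let $z_*$ be a local minimizer and $U=\sE-\sE_*\ge0$. As long as a solution of mass $M_*$ stays in $B(r)$ and $U>0$, \eqref{LS} gives $-\frac d{dt}U^\theta\ge c\sqrt\sD$. Once $U=0$, the solution is stationary. By \eqref{speed},
\begin{equation}\label{length}
\sd(z(t),z(s))\le CU(s)^\theta,\qquad s\le t.
\end{equation}
Taking $s=0$ and using {\bf(S)} proves stability at fixed mass.

If $z_*$ is not a local minimizer, there are arbitrarily small $\xi'$ with $f(\xi')<0$. Let $\ell>0$ be a Lipschitz constant of $\nabla f$, and put $\xi=\xi'-\nabla f(\xi')/\ell$. Then
$$f(\xi)\le f(\xi')-\frac1{2\ell}|\nabla f(\xi')|^2,\qquad|\nabla f(\xi)|\le2|\nabla f(\xi')|.$$
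So $f(\xi)<0$ and $|\nabla f(\xi)|^2\le8\ell|f(\xi)|$. Lemma \ref{data} with $8\ell\delta<1$ gives $\sE(z^\xi)<\sE_*$. By \eqref{LS}, the solution starting at $z^\xi$ has $\sD\ge c|\sE(z^\xi)-\sE_*|^{2-2\theta}$ while it is in $B(r)$. Hence it leaves $B(r)$.

\smallskip\noindent
{\bf (d)} As $\sD$ is integrable, there are $t_i\to\infty$ with $\sD(z(t_i))\to0$. By compactness we may assume $z(t_i)\to\bar z\in B(r)$ in $C^1\times C^3\times C$. Then $\sD(\bar z)=0$, so $\bar z$ is an equilibrium with the mass of the solution. Also, $U(t)=\sE(z(t))-\sE(\bar z)$ decreases to $0$. So far no extra hypothesis has been used.

By Section 2, applied to $\bar z$, inequality \eqref{LS} holds at $\bar z$, in some $\sd$-neighborhood of $\bar z$ in $B(r)$. If $\cH$ is injective we may take $\theta=1/2$, since $\cF_M''(h):H^1_2\to(H^1_2)^*$ remains invertible for $(h,M)$ near $(h_*,M_*)$. By \eqref{length} with $s=t_i$ and $i$ large, the solution never leaves this neighborhood after time $t_i$. Hence, for large $t$,
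$$\sd(z(t),\bar z)\le CU(t)^\theta,\qquad U'\le-cU^{2-2\theta}.$$
Thus $\sd(z(t),\bar z)$ decays exponentially if $\theta=1/2$, and is $O(t^{-\theta/(1-2\theta)})$ otherwise. By \eqref{ws}, the same is true of $|z(t)-\bar z|_\tr$.
\end{proof}

\subsection{Nonlinear Stability of Flat Equilibria}
We come to the Rayleigh-Taylor instability, now including the critical cases.

\begin{thm}\label{flat}
Let $p>d+2$ and let $z_*$ be a flat equilibrium.\\
{\bf (a)} If $\mu_*>\mu_1$, or if $z_*$ is vertically unstable, then $z_*$ is unstable.\\
{\bf (b)} If $\mu_*<\mu_1$ and $z_*$ is vertically stable, then $z_*$ is stable.\\
{\bf (c)} Let $\mu_*=\mu_1$ and let $z_*$ be vertically stable. If $q_3\not\equiv0$, or if $q_4$ takes a negative value, then $z_*$ is unstable. If $q_3\equiv0$ and $q_4>0$ on $N_1\setminus\{0\}$, then $z_*$ is stable.\\
{\bf (d)} In the stable case of {\bf(c)}, let $K>0$. Then all solutions of mass $M_*$ starting near $z_*$ satisfy $|z(t)-z_*|_\tr\le Ct^{-1/2}$. Some of them, starting arbitrarily close to $z_*$, satisfy $|z(t)-z_*|_\tr\ge ct^{-1/2}$ for all large $t$.\\
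{\bf (e)} In case {\bf(ii)} with analytic $\psi$, $z_*$ is stable if and only if it is a vertically stable local minimizer.
\end{thm}

Under \eqref{old} the operator $\cH$ is injective, so Theorem \ref{general}(d) gives exponential convergence. The limit is flat, because the critical point of $\cF_M$ near $h_*$ is then unique, and the implicit function theorem provides one among the constants. This recovers \cite[Theorem 4.2]{PSW}.

\begin{proof}
Theorems \ref{var} and \ref{general} give {\bf(a)}, {\bf(b)} and {\bf(c)}, except for the vertically unstable case with $K=0$.

In that case $\sm'(0)=0$. Take a small $\tau_0\ne0$ on the side where $\tau(\sm(\tau)-\sm(0))\ge0$, and put $M=\sm(0)-\ve\tau_0$. Then $\Psi_M(\tau_0)\le-\gamma\ve\tau_0^2$, and $|M-\sm(\tau_0)|\le2\ve|\tau_0|$ if $|\tau_0|$ is small. With $\chi_0$ as in Lemma \ref{data}, the state
$$z_0=(a_*+\gamma\tau_0+\chi_0\tilde b,\ h_*+\tau_0,\ 0)$$
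has mass $M$ for some $|\tilde b|\le C\ve|\tau_0|$. The identity in \eqref{breg} holds for any $a$ near $a_*$ if $\cF_M(h)$ is replaced by $\Lambda_M(h,a)$. With \eqref{split} it gives
$$\sE(z_0)\le\Lambda_M(h_*,a_*)-\gamma\ve\tau_0^2+C\ve^2\tau_0^2<\Lambda_M(h_*,a_*)$$
for a fixed small $\ve$. The solution is independent of $x$. Every nearby configuration with mass $M$ and interface $h_*$ has energy at least $\Lambda_M(h_*,a_*)$, so $h(t)-h_*$ keeps the sign of $\tau_0$. If the solution stayed in $B(r)$, it would accumulate at an equilibrium, as in the proof of Theorem \ref{general}(d). This equilibrium would be flat, of height $h_*+\tau$ with $\tau\tau_0\ge0$ and $\sm(\tau)=M$. This contradicts $\tau_0(\sm(\tau)-M)\ge\ve\tau_0^2$. Hence $z_*$ is unstable.

\smallskip\noindent
{\bf (d)} Here $f\simeq|\xi|^4$ and $|\nabla f|\simeq|\xi|^3$, so \eqref{LS} holds with $\theta=1/4$. Thus $U=\sE-\sE_*$ satisfies $U'\le-cU^{3/2}$, and $U\le Ct^{-2}$. By \eqref{comp}, $\sd=\sd(z,z_*)\le CU^{1/4}$. Now \eqref{ws} gives the upper bound.

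For the lower bound let $F=U-A\sd^4$ with a large constant $A$. By \eqref{comp}, $U\le C\sd^4+2R$ near $z_*$. So $F\ge0$ implies $\sd^4\le2R\le C\sD$, and then
$$\frac d{dt}F\le-\sD+CA\sd^3\sqrt\sD\le0$$
in a small ball $B(r)$. Hence $F\le0$ is preserved. For large $A$ it holds at the states $z^\xi$ with small $\xi\ne0$, since there $R\le C|\xi|^6$ and $\sd\simeq|\xi|$. For the corresponding solutions, \eqref{speed} and the Cauchy-Schwarz inequality give
$$\sd(s)-\sd(t)\le C\sqrt{t\,U(s)}\le C_1\sqrt t\,\sd(s)^2,\qquad s\le t.$$
Let $t$ be so large that $\sd(0)>(2C_1\sqrt t)^{-1}$. Either $\sd(t)$ also exceeds this value, or $\sd(s)$ equals it for some $s\le t$. In both cases $\sd(t)\ge(4C_1\sqrt t)^{-1}$. As $\sd\le C|z-z_*|_\tr$, the claim follows.

\smallskip\noindent
{\bf (e)} Necessity follows from {\bf(a)} and Theorem \ref{general}(c). For sufficiency we may assume $\jp{\varrho_*}>0$, by {\bf(b)}. We establish \eqref{LS} uniformly in the mass.

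By analyticity and vertical stability, $-\sm'(\tau)\ge c|\tau|^{n-1}$ near $0$ for some $n\ge1$. Hence $|\sm(\tau)-\sm(\tau')|\ge c|\tau-\tau'|^n$. For $M$ near $M_*$, the convex function $\Psi_M$ is minimal at the solution $\tau_M$ of $\sm(\tau_M)=M$, and
$$0\le\Psi_M(\tau)-\Psi_M(\tau_M)\le C|M-\sm(\tau)|^{1+1/n}.$$
Put $\sE_M=\Lambda_M(h_*,a_*)+\Psi_M(\tau_M)$, which tends to $\sE_*$ as $M\to M_*$. Let $z\in B(r)$ have mass $M$. Since $\cF(\hat h)\ge0$, \eqref{breg} and \eqref{low} give $\sE(z)\ge\sE_M$.

Write $a(h,M)=a_*+\gamma\tau$. By \eqref{breg}, \eqref{poin}, \eqref{split} and the maximality of $\hat h$,
$$\sE(z)-\sE_M\le C\sD+\cF(\hat h)+\Psi_M(\tau)-\Psi_M(\tau_M).$$
Since $\int_GH(h)=0$, \eqref{massid} and \eqref{poin} show
$$\gamma(M-\sm(\tau))=\int_G\jp{P(a_*-\gamma(h-\tau))}=\int_G\nabla\cF_M(h)=O(\sqrt\sD).$$
As $\jp{P'}>0$, the constant $h-\tau-\hat h$ is $O(\sqrt\sD)$ as well. Hence $|\nabla\cF(\hat h)|_2\le|\nabla\cF_M(h)|_2+C\sqrt\sD\le C\sqrt\sD$, and \eqref{LS} gives $\cF(\hat h)^{1-\theta}\le C\sqrt\sD$. After decreasing $\theta$ we arrive at
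$$(\sE(z)-\sE_M)^{1-\theta}\le C\sqrt{\sD(z)},$$
with constants independent of $M$. So \eqref{length} holds with $U=\sE-\sE_M$, and {\bf(S)} yields stability.
\end{proof}

\subsection{Consequences and Examples}
A stable threshold gives rise to stable curved interfaces.

\begin{cor}\label{curved}
Let $\psi$ be analytic, and let the hypotheses of Theorem \ref{flat}(d) hold for $\sigma=\sigma_*:=\gamma\jp{\varrho_*}/\mu_1$. Then for each $\sigma<\sigma_*$ close to $\sigma_*$ there is a non-flat equilibrium of mass $M_*$ which is stable at fixed mass. It is stable if $\mu_1$ is simple.
\end{cor}

\begin{proof}
The flat equilibrium does not depend on $\sigma$. Carry out the reduction of Section 2(b) with $N=N_1$ and with $\sigma$ as a parameter. The reduced function $f_\sigma$ is positive on a fixed small sphere for $\sigma$ near $\sigma_*$. For $\sigma<\sigma_*$ it takes negative values near $0$. So it attains its minimum at an interior point $\xi\neq0$. Then $z_\xi$ is a non-flat equilibrium, and it is a local minimizer by Lemma \ref{red}. If $\dim N_1=1$, the minimum is strict by analyticity. Apply Theorem \ref{general}.
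\end{proof}

\noindent{\bf (a) Ideal gases.}
Consider case {\bf(ii)} with $G=(0,\ell)$. Then $N_1$ is spanned by $\xi=\cos(\pi x/\ell)$, and $q_3\equiv0$. We have $|\xi|_2^2=\ell/2$, $|\xi|_4^4=3\ell/8$, $|\nabla\xi|_4^4=3\mu_1^2\ell/8$, $|\Pi_2(\xi^2)|_2^2=\ell/8$ and $\mu_2=4\mu_1$. With $\sigma\mu_1=\gamma\jp{P'}$ this gives
$$q_4(\xi)=\frac{\gamma\ell}{192\jp{P'}}\Big(5\gamma^2\jp{P''}^2-3\gamma^2\jp{P'}\jp{P'''}-9\mu_1\jp{P'}^2\Big).$$
For ideal gases, $\varrho=\alpha_j{\sf p}$ with $\alpha_2>\alpha_1$, we have $P_j^{(n)}=\alpha_j^nP_j$. Then $q_4(\xi)$ has the sign of $\ell-\ell_*$, where
$$\ell_*=\frac{3\pi}{\gamma\sqrt{2\alpha_1^2+7\alpha_1\alpha_2+2\alpha_2^2}}.$$
Suppose $\varrho_*(\overline h)>\varrho_*(-\underline h)$, which holds in a short capillary. At the critical surface tension the flat equilibrium is then stable for $\ell>\ell_*$ and unstable for $\ell<\ell_*$. In the first case Corollary \ref{curved} applies. If instead $\varrho_*(\overline h)=\varrho_*(-\underline h)$, then $\sm'(0)=0\neq\sm''(0)$, and the equilibrium is unstable for every $\sigma$.

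\medskip
\noindent{\bf (b) General cross sections.}
Let $\mu_*=\mu_1$, $K>0$ and $\jp{P''}=0$, so that $q_3\equiv0$. By a modification of $P_1$ near $s_*$ which is small in $C^2$ and keeps $P_1,P_1',P_1''$ at $s_*$, we can give $\jp{P'''}$ any value. This does not change $\mu_*$, $K$ or $\Theta$. By \eqref{q4}, both alternatives of Theorem \ref{flat}(c) therefore occur for every $G$, with and without phase transition.

\medskip
\noindent{\bf (c) The role of the mass.}
In case {\bf(ii)} take $\psi_1=\log\varrho-1-1/\varrho$ and $\psi_2=\log\varrho-1-\gamma(\underline h+\overline h)$. Then $P_1(s)=e^s+1$ and $P_2(s)=e^{s+\gamma(\underline h+\overline h)}$, so flat equilibria exist and $\sm$ is constant. Let $\mu_*<\mu_1$. Shortening the capillary as in the proof of Theorem \ref{var} shows $\cF(\hat h)\ge0$, so $z_*$ is a local minimizer by \eqref{low}. It is stable at fixed mass, but unstable by Theorem \ref{flat}(a). Hence the restriction to fixed mass in Theorem \ref{general}(c) cannot be dropped.

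\end{document}
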